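\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{systhm}{Theorem \ref{systole}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\sys{\mathit{sys}}
\newcommand\inj{\mathit{injrad}}
\newcommand\bb{\mathbf{b}}
\newcommand\ba{\mathbf{a}}
\newcommand\be{\mathbf{e}}
\newcommand\calt{\mathcal{T}}

\begin{document}

\title[Maximal injectivity radius with prescribed boundary lengths]{The maximal injectivity radius of hyperbolic surfaces with prescribed boundary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the maximal injectivity radius among complete hyperbolic surfaces of finite area with any given topology and any given boundary lengths, and we describe all surfaces that attain it. This refines the bound of DeBlois and Romanelli, in which the boundary lengths are free. In the last part of the paper we maximize the systole of loops in the same generality, confirming a prediction of theirs.
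\end{abstract}

\maketitle

This paper is about the largest disk that fits in a hyperbolic surface with prescribed boundary lengths. Let $F$ be a complete hyperbolic surface of finite area with compact geodesic boundary. The \textit{systole of loops} $\sys_p(F)$ is the length of a shortest non-constant geodesic loop based at $p\in F$. The \textit{injectivity radius}
\[ \inj_p(F)=\min\{\tfrac12\sys_p(F),\ \mathit{dist}(p,\partial F)\} \]
is the radius of the largest embedded open disk centered at $p$. Fix a compact, connected surface $\Sigma$, orientable or not, with Euler characteristic $\chi<0$ and $m$ boundary components, and put $N=2-2\chi$. For $\bb=(b_1,\dots,b_m)\in[0,\infty)^m$, consider all $F$ of this topological type whose $i$th boundary component $B_i$ has length $b_i$, where length $0$ stands for a cusp. Let $R(\bb)$ and $S(\bb)$ be the suprema of $\inj_p(F)$ and $\sys_p(F)$ over these $F$ and all $p\in F$.

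Bavard \cite{Bavard} found $R$ for closed surfaces, and DeBlois \cite{DeB} for surfaces with cusps. DeBlois and Romanelli \cite[Theorem 1.1]{DR} proved that if $n$ of the $b_i$ vanish, then $R(\bb)$ is at most the solution $r$ of
\begin{equation}\label{DR}
3(N-m)\alpha(r)+2n\beta(r)+2(m-n)\gamma(r)=2\pi,
\end{equation}
where $\sin\frac{\alpha}{2}=\frac{1}{2\cosh r}$, $\sin\beta=\frac1{\cosh r}$ and $\sin\frac\gamma2=\frac1{\sqrt2\cosh r}$. Their bound is attained only when every nonzero $b_i$ equals
\[ t_0(r)=2\sinh^{-1}(\tanh r). \]
Girondo and Mu\~noz \cite{GM} have recently studied the surfaces that attain it. Gendulphe \cite[Theorem 1.2]{Gen} fixed $\bb$ and gave an equation for $S(\bb)$, which was shown in \cite{DR} to have no solution if one $b_i$ is much larger than the rest. When it has a solution, half of that solution bounds $R(\bb)$, with equality only if all $b_i\le t_0(R(\bb))$. So neither bound is sharp once some $b_i$ reaches $2\sinh^{-1}1\approx1.76$.

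Our main result gives $R(\bb)$ for every $\Sigma$ and every $\bb$. It uses three functions from hyperbolic trigonometry:
\begin{equation}\label{trig}
\sinh\frac{\ell_r(t)}2=\cosh r\sinh\frac t2,\qquad
\sin\phi(t,\ell)=\frac{\cosh(t/2)}{\cosh(\ell/2)},\qquad
\sin\frac{\sigma(\ell_1,\ell_2,\ell_3)}2=\frac{C_1^2+C_2^2+C_3^2-1}{2C_1C_2C_3},
\end{equation}
where $C_i=\cosh(\ell_i/2)$. A Saccheri quadrilateral with base $t$ and legs $r$ has summit $\ell_r(t)$, and $\ell_r(t_0(r))=2r$. One with base $t$ and summit $\ell$ has summit angles $\phi(t,\ell)$. A triangle with sides $\ell_i$ has angle sum $\sigma$. We write $\phi_r(t)=\phi(t,\ell_r(t))$ and $\sigma_r(t_1,t_2,t_3)=\sigma(\ell_r(t_1),\ell_r(t_2),\ell_r(t_3))$.

\begin{definition}\label{weights}
Collapse the boundary components of $\Sigma$ to points $v_1,\dots,v_m$, producing a closed surface $\widehat\Sigma$. A \textit{diagram} is a set $I\subset\{1,\dots,m\}$ together with a triangulation of $\widehat\Sigma$ (self-gluings allowed) with vertices $p,v_1,\dots,v_m$, in which every edge has an end at $p$ and $v_i$ has valence one for $i\notin I$. A \textit{loop} is an edge with both ends at $p$. Let $n_{ie}\in\{0,1,2\}$ count the faces of type $ppv_i$ that have the loop $e$ as a side.

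An \textit{$r$-weighting} gives each loop $e$ of a diagram a weight $t_e\ge t_0(r)$, subject to the conditions below. We call $e$ \textit{long} if $t_e>t_0(r)$.
\begin{enumerate}
\item[(W1)] Each long loop $e$ has $n_{ie}>0$ for some $i\in I$.
\item[(W2)] $\sum_e n_{ie}t_e=b_i$ for $i\in I$, and $\sum_e n_{ie}t_e\ge b_i$ for $i\notin I$.
\item[(W3)] The weights of each face of type $ppp$ obey the non-strict triangle inequalities.
\end{enumerate}
The weighting is \textit{rigid} if the vectors $(n_{ie})_{i\in I}$, for $e$ long, are linearly independent. Its \textit{angle} is a sum over the faces. A face $ppp$ with weights $t_1,t_2,t_3$ contributes $\sigma_r(t_1,t_2,t_3)$. A face $ppv_i$ with loop $e$ contributes $2\phi_r(t_e)$ if $i\in I$, and $2\phi(b_i,\ell_r(t_e))$ if $i\notin I$.
\end{definition}

Every diagram has $N$ faces, so there are finitely many up to homeomorphism. A rigid weighting is obtained from its diagram and its set of long loops by solving the linear equations in (W2). The angles of rigid $r$-weightings thus form a finite list of explicit functions of $r$ and $\bb$.

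\begin{mainthm}
For every $\Sigma$ and $\bb$, the number $R(\bb)$ is the largest $r$ for which some rigid $r$-weighting has angle $2\pi$. It is attained at finitely many pairs $(F,p)$ up to isometry, namely those assembled from triangles and Saccheri quadrilaterals according to these weightings.
\end{mainthm}

The full statement is in Section \ref{bounds}. The set $I$ records the boundary components that the disk touches, and the valence of $v_i$ is the number of points where it touches $B_i$.

In Section \ref{cases} we recover the bound (\ref{DR}) and evaluate $R(\bb)$ in two situations. Theorem \ref{moderate} reduces the list to a single equation, with one term per boundary component, when all $b_i\le 2t_0(r)$. Theorem \ref{one} writes out the list for surfaces with one boundary component of arbitrary length. One would like a single equation of the shape of (\ref{DR}) for all $\bb$, but there is none. By Theorem \ref{subset}, the behavior of $R(L\ba)$ as $L\to\infty$ detects whether two disjoint sets of entries of $\ba$ have the same sum. For integer vectors $\ba$ this is an NP-complete question \cite{WY}.

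Section \ref{loops} turns to the systole of loops. DeBlois and Romanelli found $S(\bb)$ for the three-holed sphere \cite[Theorem 3.1]{DR}. They predicted that in general Gendulphe's equation needs correcting only when exactly one boundary length is too large. We prove this and supply the correction.

\begin{systhm}
Suppose $b_1\le\dots\le b_m$ and $b_m>0$, and put
\[ f(x)=3(N-m)\alpha(x/2)+2\sum_{i<m}\phi(b_i,x). \]
If $f(b_m)>\pi$ then $S(\bb)$ is the solution of $f(x)+2\phi(b_m,x)=2\pi$. Otherwise $b_m$ is strictly the largest length, and $S(\bb)$ is the solution of $f(x)-3\alpha(x/2)+\sigma(x,x,b_m)=\pi$.
\end{systhm}

The first case is Gendulphe's equation. All our upper bounds come from one argument. We cut a maximizing surface along loops at $p$ and vary the pieces, allowing a cone point at $p$. The cone angle is strictly convex in suitable coordinates, so any freedom lets us raise it above $2\pi$. Rescaling then restores the angle and lengthens the shortest loops and arcs.

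Several ingredients come from earlier work. Convexity is used to force rigidity in \cite{Gen}, in shearing coordinates. The angles $\psi$ below and the Delaunay condition on them are Leibon's \cite{Leibon}. The rescaling is that of Bobenko--Pinkall--Springborn \cite{BPS}, and its compatibility with the Delaunay condition is due to Gu--Guo--Luo--Sun--Wu \cite{GGLSW}. Our use of linear functions follows Epstein--Penner \cite{EP}. Maximizers are produced by opening up short geodesics in \cite{DeB2} and \cite{Gen}. We prove the versions we need.

\section{Tilings by geodesic loops}\label{tilings}

A \textit{tile} is a compact hyperbolic triangle or a \textit{quadrilateral} $Q(t,\ell)$, where $0\le t\le\ell$ and $\ell>0$. For $0<t<\ell$ this is the Saccheri quadrilateral with base $t$ and summit $\ell$. Its leg length $h$ satisfies $\sinh(\ell/2)=\cosh h\sinh(t/2)$. We take $Q(0,\ell)$ to be the triangle with one ideal vertex (its base) and two vertices at distance $\ell$ on a horocycle centered there. The \textit{degenerate} quadrilateral $Q(\ell,\ell)$ is a segment, with summit angles $\pi/2$.

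The \textit{edges} of a tile are the sides of a triangle or the summit of a quadrilateral. For an edge of length $\ell$ put
\[ \lambda=\sinh(\ell/2),\qquad C=\cosh(\ell/2),\qquad u=\log C. \]
We attach an angle $\psi$ to each edge of a tile. For a quadrilateral, $\psi=\phi(t,\ell)$. For a triangle with angle $A_i$ opposite its $i$th side, $\psi_i=\frac12(A_j+A_k-A_i)$, where $\{i,j,k\}=\{1,2,3\}$. In both cases the \textit{angle sum} of the tile, taken over the ends of its edges, is $2\sum\psi$. To \textit{scale} a tile by $k\geq1$ is to multiply each $\lambda$ by $k$, keeping the base fixed. This multiplies $\cosh h$ by $k$.

\begin{lemma}\label{tile}
\begin{enumerate}[a)]
\item In a triangle, $C_i\sin\psi_i=(\lambda_j^2+\lambda_k^2-\lambda_i^2)/(2\lambda_j\lambda_k)$.
\item The angle sum of a triangle, or of a non-degenerate quadrilateral with fixed base, has partial derivatives $-2\tan\psi$ and positive definite Hessian in the variables $u$.
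\item Scaling a tile by $k$ preserves $C\sin\psi$ on each edge. The angle sum decreases strictly with $k$ and tends to $0$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For quadrilaterals everything follows from $\sin\phi=e^{-u}\cosh(t/2)$. For a triangle put $\tau_i=\tan\psi_i$ and $E=1-\tau_1\tau_2-\tau_2\tau_3-\tau_3\tau_1$. Then $A_i=\psi_j+\psi_k$ and $E=\cos(\sigma/2)/\prod\cos\psi_i>0$. The half-side formulas of hyperbolic trigonometry become
\begin{equation}\label{half}
C_i^2=\frac{1+\tau_i^2}{(\tau_i+\tau_j)(\tau_i+\tau_k)},\qquad \lambda_i^2=\frac{E}{(\tau_i+\tau_j)(\tau_i+\tau_k)}.
\end{equation}
So $\lambda_i^2=\omega(\tau_j+\tau_k)$ with $\omega$ independent of $i$. This gives $\lambda_j^2+\lambda_k^2-\lambda_i^2=2\omega\tau_i$ and $\lambda_j\lambda_k=\omega/(C_i\cos\psi_i)$, proving (a).

Differentiating (\ref{half}) gives $\sum\tau_i\,du_i=-\sum d\psi_i=-\frac12d\sigma$. It also gives $du=-\frac12M\,d\tau$, where $M$ is the symmetric matrix with
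\[ x^TMx=\sum_{i<j}\frac{(x_i+x_j)^2}{\tau_i+\tau_j}-\sum_i x_i^2\sin2\psi_i. \]
The angles and sides of a triangle are smooth functions of each other, so $M$ is never singular. It is positive definite for large equilateral triangles, and the space of triangles is connected. Hence the Hessian $4M^{-1}$ is always positive definite.

The map $\ell\mapsto2\sinh^{-1}(k\sinh(\ell/2))$ is increasing and concave and fixes $0$, so scaling preserves the triangle inequalities. It preserves $C\sin\psi$ by (a). By (\ref{half}) we have $du_i/d\log k=E\cos^2\psi_i$, and therefore
\[ \frac{d\sigma}{d\log k}=-E\sum_i\sin2\psi_i=-E(\sin\sigma+4\sin A_1\sin A_2\sin A_3)<0. \]
Finally $\sigma\to0$ by (\ref{trig}).
\end{proof}

A \textit{tiling} of $(F,p)$ is a decomposition of $F$ into tiles, glued in pairs along edges and legs, such that all edges begin and end at $p$ and the quadrilaterals form \textit{crowns}. The crown at a boundary component is a cycle of quadrilaterals, glued along their legs, whose bases make up that component. The crown at a cusp is a single $Q(0,\ell)$ with its legs glued. If $p\in B_i$ then the crown at $B_i$ is $Q(b_i,b_i)$.

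Conversely, tiles with matching lengths that are glued in such a pattern form a complete surface with geodesic boundary and a cone point at $p$. It is a hyperbolic surface exactly when the total $\Theta$ of the angle sums is $2\pi$. We call a gluing \textit{Delaunay} if $\psi+\psi'\ge0$ on each edge, where $\psi$ and $\psi'$ come from its two sides. By Lemma \ref{tile}(c), scaling all tiles by the same factor preserves this property.

Regard the universal cover $\widetilde F$ as a convex subset of the hyperboloid $\mathbb H^2\subset\mathbb R^{2,1}$, and let $P$ be the preimage of $p$. For a non-degenerate lifted tile $T$, let $f_T$ be the linear function on $\mathbb R^{2,1}$ that is $1$ at the vertices of $T$ in $P$ and, if $T$ is a quadrilateral, $0$ on its base. For a quadrilateral with base in a boundary geodesic $\widetilde B$ we have $f_T=\sinh d(\cdot,\widetilde B)/\sinh h$ on $\widetilde F$. For a cusp, the level sets of $f_T$ are horocycles. Either way $f_T$ is the same for all tiles of a lifted crown.

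Let $e$ be an edge of $T$, with midpoint $o$ and inward unit normal $\nu$ at $o$. Then $f_T(o)=1/C$, and
\begin{equation}\label{normal}
f_T(\nu)=-\tanh(\ell/2)\tan\psi.
\end{equation}
Indeed, for a quadrilateral $f_T$ vanishes at the point at distance $a$ from $o$ in the direction $\nu$, where $\coth a=\lambda\tan\phi$. For a triangle inscribed in a circle, $f_T$ is proportional to the hyperbolic cosine of the distance to the center, which lies at signed distance $d$ from $o$ with $\tanh d=\lambda\tan\psi$. Other triangles follow because both sides of (\ref{normal}) are analytic in the side lengths. Consequently, if $T$ and $T'$ share an edge, then
\begin{equation}\label{bend}
\psi+\psi'\ge0\quad\Longleftrightarrow\quad f_T\ge f_{T'}\text{ on }T'.
\end{equation}

A \textit{systolic segment} is a lift $e$ of a loop at $p$ of length $\ell=\sys_p(F)$. For such a segment, with midpoint $o$, let $f_e$ be the linear function extending $\cosh d(\cdot,o)/\cosh(\ell/2)$. It is positive on nonzero future-pointing timelike and null vectors. It equals $1$ at the ends of $e$. It exceeds $1$ on the rest of $P$, since any other point of the closed disk with diameter $e$ is closer than $\ell$ to an end of $e$.

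\begin{lemma}\label{criterion}
If $(F,p)$ has a Delaunay tiling, then $\sys_p(F)$ is the length of its shortest edge, and $\mathit{dist}(p,B_i)$ is the length of the legs at $B_i$.
\end{lemma}

\begin{proof}
The $f_T$ fit together to a continuous function $f$ on the convex cone over $\widetilde F$. It is concave by (\ref{bend}), so $f\le f_T$ for all $T$. In particular $f_T\ge1$ on $P$, which proves the assertion on distances.

Let $e$ be a systolic segment with ends $p',p''$. The vector $p'+p''$ lies in the cone over some tile. So it equals $\sum a_jp_j+w$, where $a_j\ge0$, the $p_j\in P$ are vertices of the tile, and $w$ is zero or lies in the cone over its base. Then
\[ \sum a_j=f(p'+p'')\ge 2=f_e(p'+p'')\ge\sum a_j. \]
Equality forces $w=0$ and $p_j\in\{p',p''\}$ whenever $a_j>0$. Thus $e$ is an edge.
\end{proof}

\begin{lemma}\label{exist}
Given $(F,p)$, choose for each boundary component not containing $p$ either one or all of the shortest arcs joining it to $p$. There is a tiling that has these arcs as its compact legs and every loop of length $\sys_p(F)$ as an edge. It satisfies $\psi+\psi'\ge0$ on all summits.
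\end{lemma}

\begin{proof}
Consecutive lifts of the chosen arcs along a boundary geodesic bound Saccheri quadrilaterals, which form a lifted crown. At each parabolic fixed point, form a lifted crown from the orbit, under its stabilizer, of a point of $P$ on the smallest horocycle that meets $P$. Each lifted crown, and each systolic segment, is a set $K$ whose linear function $f$ satisfies $f\ge1$ on $P$.

Let $(K',f')$ be another such pair. A point $x\in K$ has the form $\sum a_jp_j+w$ as in the previous proof, with $f(p_j)=1$ and $f(w)=0$. Since $f'(p_j)\ge1$, and $f'(w)>0$ unless $w=0$, we have $f'\ge f$ on $K$. Likewise $f\ge f'$ on $K'$. So at a common point $w=0$, and $f'(p_j)=1$ whenever $a_j>0$. Such a point is a vertex, or lies on an edge contained in the geodesic $\{f=f'\}$. No edge has a point of $P$ in its interior, where $f<1$. Hence $K$ and $K'$ meet only in vertices and whole edges, and the crowns and systolic loops project to $F$ without crossing or overlapping.

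Remove the crowns, cut along the systolic loops, and continue to cut along simple geodesic loops at $p$ with disjoint interiors for as long as possible. The process ends because these loops are pairwise non-homotopic. Each resulting piece $X$ is compact, has a vertex on each boundary component, and has no simple diagonal. The shortest representative of a simple arc between vertices of $X$ is a chain of sides and simple diagonals, so it lies in $\partial X$. It follows that $X$ is a disk. By Gauss--Bonnet it has three corners with angle less than $\pi$, and no shortest path passes through these. A fourth vertex would be separated in $\partial X$ from one of the three by the other two. So $X$ is a triangle.

The last assertion follows from (\ref{bend}), because $f_T\ge1$ on $P$ for each non-degenerate quadrilateral $T$.
\end{proof}

Let $\mu$ denote either $\sys$ or $\inj$. If $\mu=\sys$, call the loops of length $\sys_p(F)$ \textit{tight}. If $\mu=\inj$ and $r=\inj_p(F)>0$, the tight objects are the loops at $p$ of length $2r$ and the arcs from $p$ to $\partial F$ of length $r$. An \textit{adapted} tiling is one given by Lemma \ref{exist} on choosing all tight arcs, and a single arc to each boundary component that has no tight arc.

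\begin{lemma}\label{inflate}
Let $\calt$ be an adapted tiling of $(F,p)$. Let $\calt_n$ be gluings in the same pattern whose edge and base lengths converge to those of $\calt$, and whose tight edges and legs have the same lengths as in $\calt$. Suppose $\Theta(\calt_n)>2\pi$. Then for large $n$, scaling $\calt_n$ produces a pointed hyperbolic surface $(F_n,p_n)$, with the boundary lengths of $\calt_n$, such that $\mu_{p_n}(F_n)>\mu_p(F)$.
\end{lemma}

\begin{proof}
Scaling $\calt$ by any fixed $k>1$ makes its angle less than $2\pi$, and the same then holds for $\calt_n$ with $n$ large. So there are $k_n>1$ with $k_n\to1$ such that scaling $\calt_n$ by $k_n$ gives angle $2\pi$. The tiles of the resulting $(F_n,p_n)$ converge to those of $\calt$, so $(F_n,p_n)\to(F,p)$ geometrically. If a cusp of $F$ has been replaced by a boundary component, that component recedes to infinity.

The lengths of the geodesic loops and perpendicular arcs of $F$ that are not tight exceed the tight values by a definite amount, so they still exceed them in $F_n$. The tight ones are edges and legs. These remain geodesic loops and perpendicular arcs in $F_n$, and the scaling has strictly lengthened them.
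\end{proof}

\begin{lemma}\label{attained}
The suprema $R(\bb)$ and $S(\bb)$ are finite and attained.
\end{lemma}

\begin{proof}
If a disk of radius $D$ has area greater than $-2\pi\chi$, then $\inj_p(F)<D$, and so $\sys_p(F)<2D+\sum b_i$. Take a maximizing sequence for $\mu$. Its base points have loop systole bounded below, and its boundary lengths are fixed. By the standard compactness theorem of Mumford and Bers, applied to doubles, a subsequence converges to a pair $(F,p)$ at which $\mu$ equals the supremum. Here $F$ either has the original type, or is a component of a surface obtained by pinching some disjoint interior curves.

In the second case take an adapted tiling of $(F,p)$, and at each new cusp replace $Q(0,\ell)$ by $Q(\epsilon,\ell)$. This raises $\Theta$. For small $\epsilon$, Lemma \ref{inflate} gives a surface with larger $\mu$ whose new boundary components have length $\epsilon$ and lie far from the base point. Give the other components hyperbolic structures with the corresponding boundary lengths and reassemble $\Sigma$. The result has boundary lengths $\bb$ and the same larger value of $\mu$, a contradiction.
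\end{proof}

\section{Bounds on injectivity radius}\label{bounds}

In this section we prove Theorem \ref{main}. We write $c=\cosh r$ and $s=\sinh r$, and omit $r$ from $t_0,\alpha,\beta,\gamma$ when it is clear. We will use the inequalities
\begin{equation}\label{angles}
3\alpha>2\gamma,\qquad 4\gamma>3\alpha+2\beta,\qquad \alpha<\beta<\gamma.
\end{equation}
To prove the first two, expand the difference of the two sides in powers of $z=1/c$. In each case the series vanishes at $z=1$, and its coefficients are first positive and then negative. (The signs change after the $z$ term and the $z^3$ term, respectively.) So it is positive on $(0,1)$. Together these two give $\beta<\gamma$, and $\alpha<\beta$ is the convexity of $\sin^{-1}$.

The next lemma explains why the weights are convenient coordinates.

\begin{lemma}\label{linear}
\begin{enumerate}[a)]
\item $\ell_r$ is increasing and strictly concave, and $\ell_r(0)=0$. The function $\phi_r$ is decreasing, with $\phi_r''>0$, $\phi_r(t_0)=\gamma$ and $\phi_r(\infty)=\beta$.
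\item In a triangle with sides $\ell_r(t_i)$, we have $\psi_1\ge-\phi_r(t_1)$ if and only if $t_1\le t_2+t_3$, and $\psi_1\le\phi_r(t_1)$ if and only if $t_1\ge|t_2-t_3|$.
\item Let the $t_i$ vary linearly with velocity $x\ne0$. If $0<2\phi_r(t_i)+\psi_i<\pi$ whenever $x_i\ne0$, then $\sigma_r(t_1,t_2,t_3)+2\sum_{x_i\ne0}\phi_r(t_i)$ has positive second derivative.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{trig}), $\cot\phi_r=s\tanh(t/2)$. Differentiating in $t$ gives
\[ \ell_r'=c\sin\phi_r,\quad \phi_r'=-\frac{s}{2C^2},\quad u'=\frac{c^2}{4s}\sin2\phi_r,\quad \phi_r''=\frac{c^2}{4C^2}\sin2\phi_r,\quad u''=-\frac{c^2}{4C^2}\cos2\phi_r, \]
and (a) follows.

Put $y_i=\sinh(t_i/2)$ and $K=\cosh(t_1/2)$. Then $C_1\sin\phi_r(t_1)=K$, while Lemma \ref{tile}(a) gives $C_1\sin\psi_1=(y_2^2+y_3^2+1-K^2)/(2y_2y_3)$. The two inequalities on $\psi_1$ in (b) therefore say
\[ (K-y_2y_3)^2\le(1+y_2^2)(1+y_3^2)\quad\text{and}\quad(K+y_2y_3)^2\ge(1+y_2^2)(1+y_3^2). \]
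These are equivalent to $K\le\cosh\frac{t_2+t_3}2$ and $K\ge\cosh\frac{t_2-t_3}2$, respectively.

By Lemma \ref{tile}(b), the second derivative in (c) is a positive Hessian term plus
\[ \sum_i x_i^2\left(2\phi_r''(t_i)-2u_i''\tan\psi_i\right)=\sum_i x_i^2\,\frac{c^2\sin(2\phi_r(t_i)+\psi_i)}{2C_i^2\cos\psi_i}, \]
which is positive.
\end{proof}

An $r$-weighting determines a gluing of tiles. Each loop $e$ becomes an edge of length $\ell_r(t_e)\geq 2r$. A face $ppp$ becomes a triangle, which exists by (W3) and Lemma \ref{linear}(a). A face $ppv_i$ with $i\in I$ becomes the \textit{tangent} quadrilateral $Q(t_e,\ell_r(t_e))$, whose legs have length $r$. A face $ppv_i$ with $i\notin I$ becomes the \textit{free} quadrilateral $Q(b_i,\ell_r(t_e))$, whose legs have length at least $r$ by (W2). This gluing has boundary lengths $\bb$, and its $\Theta$ is the angle of the weighting.

Joining tiles across long loops groups them into \textit{blocks}. By (W1), a block is one of the following: a single tile with no long edge; two tangent quadrilaterals; a tangent and a free quadrilateral; or a triangle with one, two or three tangent quadrilaterals.

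\begin{prop}\label{lower}
If an $r$-weighting has angle $2\pi$, its gluing is a pair $(F,p)$ with $\inj_p(F)\ge r$. If an $r$-weighting has angle greater than $2\pi$, then $R(\bb)>r$.
\end{prop}

\begin{proof}
An edge of length $2r$ is a shortest side of any triangle that contains it, so it has $\psi>0$ on both sides by Lemma \ref{tile}(a). A long edge has a tangent quadrilateral on one side, so $\psi+\psi'\ge0$ by (W3) and Lemma \ref{linear}(b). Thus the gluing is Delaunay. Scale it by the factor $k\ge1$ that makes $\Theta=2\pi$, and apply Lemma \ref{criterion}. If $k>1$, all edges are then longer than $2r$ and all legs are longer than $r$.
\end{proof}

\begin{prop}\label{upper}
If $(F,p)$ attains $r=R(\bb)$, then it is the gluing of a rigid $r$-weighting.
\end{prop}

\begin{proof}
Take an adapted tiling, and let $I$ index the boundary components at distance $r$ from $p$. Collapsing the boundary components and filling the cusps gives a diagram. Define $t_e\ge t_0$ by requiring $e$ to have length $\ell_r(t_e)$. Then (W2) holds, since the legs have length $r$ for $i\in I$ and greater length otherwise. By Lemma \ref{inflate}:
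\begin{quote}
$(*)$ No sufficiently small change of the tiles that preserves the boundary lengths and the lengths of the tight edges and legs can increase $\Theta$.
\end{quote}

If a long edge $e$ is not the summit of a tangent quadrilateral, we may vary $u_e$ alone. By Lemma \ref{tile}(b), $\Theta$ is strictly convex in $u_e$, contrary to $(*)$. This proves (W1). So each triangle is equilateral, or its longest side is the summit of a tangent quadrilateral. In the second case $\psi+\psi'\ge0$ on that side by Lemma \ref{exist}, and Lemma \ref{linear}(b) gives (W3).

We claim that $0<2\phi+\psi<\pi$ for each long side $e$ of a triangle $\Delta$, where $\phi=\phi_r(t_e)$ and $\psi$ is taken in $\Delta$. The lower bound holds because $\psi\ge-\phi$. For the upper bound, let $A$ be the angle of $\Delta$ opposite $e$. Then $\Delta$ and the quadrilateral on $e$ contribute $2\phi+2\psi+2A$ to $\Theta=2\pi$. Every tangent quadrilateral contributes at least $2\beta$, and so does every tile with no long edge. Hence every block contributes at least $2\beta$. There are $N\ge4$ tiles, and we distinguish three cases.
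\begin{itemize}
\item If $e$ is the only long side of $\Delta$, then $A>\alpha$ and there is another block.
\item If $\Delta$ has two long sides, there is a second tangent quadrilateral on $\Delta$ and also another block.
\item If $\Delta$ has three long sides, there are two more tangent quadrilaterals on $\Delta$.
\end{itemize}
Since $\beta>\alpha$, each case gives $2\pi>2\phi+2\psi+4\alpha$. As $4\alpha>2\gamma>2\phi$, the claim follows.

Now suppose the weighting is not rigid. Then some $x\ne0$, supported on the long loops, has $\sum_e n_{ie}x_e=0$ for all $i\in I$. Replace $t_e$ by $t_e+\epsilon x_e$, keeping the legs of the tangent quadrilaterals and the bases of the free ones fixed. This is a change of the kind allowed in $(*)$. We check that each block that moves has an angle sum with positive second derivative at $\epsilon=0$.

For two tangent quadrilaterals this is Lemma \ref{linear}(a). For a block containing a triangle it is the claim and Lemma \ref{linear}(c). For a tangent and a free quadrilateral, note that
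\[ \frac{\partial}{\partial\ell}\phi(b,\ell)=-\frac{K}{2C}\sqrt{1+\frac{K^2-1}{C^2-K^2}},\qquad K=\cosh\frac b2. \]
So $\phi(b,\ell)$ is decreasing and convex in $\ell$. Since $\ell_r$ is concave, $\phi(b,\ell_r(t))$ is convex in $t$, and again $\phi_r''>0$. Thus $d^2\Theta/d\epsilon^2>0$, contrary to $(*)$.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma$ be a compact, connected surface with $\chi<0$ and $m$ boundary components, and let $\bb\in[0,\infty)^m$. Then
\[ R(\bb)=\max\{r>0 : \text{some rigid $r$-weighting has angle }2\pi\}, \]
and every $r$-weighting with $r>R(\bb)$ has angle less than $2\pi$. The pairs $(F,p)$ that attain $R(\bb)$ are exactly the gluings of the rigid $R(\bb)$-weightings of angle $2\pi$. There are finitely many up to isometry. Each has a tiling by $N$ tiles in which all but at most $m$ edges have length $2R(\bb)$.
\end{thm}

\begin{proof}
By Lemma \ref{attained} there is a maximizing pair, and by Proposition \ref{upper} each such pair is the gluing of a rigid $R(\bb)$-weighting of angle $2\pi$. Proposition \ref{lower} gives the converse, and shows that no weighting with larger $r$ has angle at least $2\pi$. For fixed $r$ there are finitely many rigid weightings, each with at most $|I|\leq m$ long loops.
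\end{proof}

\section{The injectivity radius in special cases}\label{cases}

We now evaluate the maximum in Theorem \ref{main}, starting with two estimates for triangles.

\begin{lemma}\label{compare}
\begin{enumerate}[a)]
\item If $t_1,t_2,t_3\in[t_0,2t_0]$ then $\sigma_r(t_1,t_2,t_3)-3\alpha\le\sum_i(\sigma_r(t_i,t_0,t_0)-3\alpha)$.
\item If $t_0\le t_2,t_3\le t_1\le t_2+t_3$ then $\sigma_r(t_1,t_2,t_3)+2\phi_r(t_1)\le3\alpha+2\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{tile}(a), $C_i\sin\psi_i\ge1-\lambda_i^2/(2\lambda_j\lambda_k)\ge1-\lambda_i^2/(2s^2)$, with equality if $t_j=t_k=t_0$. So $\partial\sigma/\partial u_i$ is largest when $t_j=t_k=t_0$. Raising the weights from $t_0$ one at a time gives (a).

For (b), suppose first that $\psi_1\ge0$. Replace each $t_i$ by $\min\{t_i,\theta\}$ and let $\theta$ decrease to $t_0$. By Lemma \ref{tile}(a), the sides being shortened always have $\psi\ge0$, so the angle sum increases to $3\alpha$. As $\phi_r(t_1)\le\gamma$, we are done. Otherwise fix $t_2,t_3$, and let $t_1$ range over the interval that begins where $\psi_1=0$ and ends at $t_2+t_3$. There $\sigma_r+2\phi_r(t_1)$ is convex by Lemma \ref{linear}(c). We have just treated the left end. At the right end $\psi_1=-\phi_r(t_1)$, so by Lemma \ref{linear}(b) the value is $2\psi_2+2\psi_3\le4\gamma<3\alpha+2\gamma$.
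\end{proof}

\begin{remark}
The bound (\ref{DR}) follows. A quadrilateral contributes at most $2\gamma$ to the angle, or $2\beta$ at a cusp. By Lemma \ref{compare}(b), a block with a triangle and $j$ quadrilaterals contributes at most $3\alpha+2j\gamma$. There is at least one quadrilateral at each $v_i$, and $2\gamma<3\alpha$. So every $r$-weighting has angle at most the left side of (\ref{DR}).
\end{remark}

For $t_0\le t\le2t_0$ put $\kappa_r(t)=2\phi_r(t)+\sigma_r(t,t_0,t_0)$, and define
\[ w_r(b)=\begin{cases}2\phi(b,2r) & 0\le b\le t_0(r),\\ \kappa_r(b)-3\alpha(r) & t_0(r)\le b\le2t_0(r).\end{cases} \]
Both expressions equal $2\gamma$ at $b=t_0$.

\begin{thm}\label{moderate}
Suppose that all $b_i\le2t_0(r)$ and
\[ 3(N-m)\alpha(r)+\sum_{i=1}^m w_r(b_i)=2\pi. \]
If $\Sigma$ is planar, suppose also that two of the $b_i$ are at most $t_0(r)$. Then $R(\bb)=r$.
\end{thm}

\begin{proof}
Write $W(r)$ for the left side. One can add a vertex $v_i$ of valence one to a triangulation by slitting it along a loop and placing a self-glued face $ppv_i$ in the resulting bigon. The rest of the bigon is a new face $ppp$. If $\Sigma$ is not planar, start from a one-vertex triangulation of $\widehat\Sigma$. (For the projective plane start from a single loop, whose complement is already a bigon.) If $\Sigma$ is planar, start from two self-glued faces, for two indices with $b_i\le t_0$, that share their loop. Add the other $v_i$, always slitting a copy of the same original loop. Put $I=\{i:b_i>t_0\}$, give the loop around $v_i$ weight $\max\{b_i,t_0\}$, and give all other loops weight $t_0$. This weighting has angle $W(r)=2\pi$, so $R(\bb)\ge r$.

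The construction shows that $|I|\le N-m$. So for $r'\ge r$, $W(r')$ is the sum of a non-negative multiple of $\alpha(r')$ and terms $2\phi(b_i,2r')$ or $\kappa_{r'}(b_i)$. All of these decrease with $r'$. For $\kappa_{r'}(b_i)$, the base is fixed and the three edges lengthen, and we apply Lemma \ref{tile}(b), using $\psi+\psi'\ge0$ on the long edge and $\psi>0$ on the others. Thus $W$ decreases strictly on $[r,\infty)$.

Suppose $R=R(\bb)>r$, and take an $R$-weighting of angle $2\pi$. Since $b_i<2t_0(R)$, every $v_i$ has valence one. As $N>2$, no two quadrilaterals then share a summit. Hence the loop around $v_i$ has weight $\max\{b_i,t_0(R)\}$, and each long loop is a side of exactly one triangle. Lemma \ref{compare}(a) gives $2\pi\le W(R)<W(r)$, a contradiction.
\end{proof}

The solution $r$ grows with $N$. So for any $B<4\sinh^{-1}1\approx3.52$, the theorem covers all $\bb\in[0,B]^m$ on all non-planar surfaces with $|\chi|$ large enough.

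\begin{thm}\label{one}
Let $\Sigma$ have one boundary component, of length $b$. Put $j_0=2$ if $\Sigma$ is orientable and $j_0=1$ otherwise. Then $R(b)$ is the largest $r$ that solves one of the following, for some integer $j$:
\begin{align*}
3(N-1)\alpha+2\phi(b,2r)&=2\pi, && b\le t_0;\\
3(N-2-j)\alpha+2j\gamma+\kappa_r(b-jt_0)&=2\pi, && 0\le j\le N-2,\quad (j+1)t_0\le b\le(j+2)t_0;\\
3(N-2-j)\alpha+2j\gamma+4\phi_r\left(\tfrac12(b-jt_0)\right)&=2\pi, && j_0\le j\le N-2,\quad b\ge(j+2)t_0.
\end{align*}
As $b\to\infty$, $R(b)$ tends to the solution of $3(N-2-j_0)\alpha+2j_0\gamma+4\beta=2\pi$.
\end{thm}

\begin{proof}
If $I=\emptyset$ there is no long loop, and we get the first equation. Otherwise a rigid weighting has at most one long loop. It separates a quadrilateral from a triangle or from another quadrilateral. If $j$ counts the remaining quadrilaterals, these possibilities give the second and third equations. Weightings with $I\neq\emptyset$ and no long loop are the cases of these in which $b$ is a multiple of $t_0$.

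In the third case $j\ge1$, since otherwise the two quadrilaterals would make up the whole surface. If $j=1$, they share a leg. In an orientable surface their two corners at that leg would then form the whole link of $p$, which is impossible. So $j\ge j_0$.

To realize all listed values of $j$, present $\widehat\Sigma$ as the standard $N$-gon, with word $xyx^{-1}y^{-1}\cdots$ or $xxyy\cdots$, and cone it off from an interior vertex $v_1$. Flipping an edge at $v_1$ lowers its valence by one and creates a face $ppp$ adjacent to a face $ppv_1$. This gives the second family. For the third, flip only edges that are not sides of the two faces on $x$. This can be continued until only $j_0$ other faces at $v_1$ remain.

For large $b$ only the third family occurs. Since $\phi_r\to\beta$ and $2\gamma<3\alpha$, the limit follows.
\end{proof}

For the one-holed torus, for example, the limiting equation is $\gamma+\beta=\pi/2$, so $\cosh R(b)\to(1+\sqrt5)/2$. With several long boundary components, the answer depends on linear relations among their lengths.

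\begin{thm}\label{subset}
Let $\Sigma$ be orientable of genus $g\ge2$ with $m\geq1$ boundary components, and let $\rho$ solve $3(4g-2)\alpha(\rho)+4m\beta(\rho)=2\pi$. Fix $\ba\in(0,\infty)^m$. If $\sum_{i\in U}a_i=\sum_{i\in V}a_i$ for some disjoint non-empty sets $U$ and $V$, then $\liminf_{L\to\infty}R(L\ba)>\rho$. Otherwise $\limsup_{L\to\infty}R(L\ba)\le\rho$.
\end{thm}

\begin{proof}
Note that $N-2m=4g-2$. Let $\be_i$ be the standard basis of $\mathbb R^m$. We regard an expression $\ba=\sum y(\be_i+\be_j)$, with positive coefficients $y$ and $i=j$ allowed, as a weighted graph on $\{1,\dots,m\}$. If the graph has fewer than $m$ edges then some component is a tree, and two-coloring it gives sets $U,V$ with equal sums.

Suppose there are no such sets. Take a sequence $L\to\infty$ along which $r=R(L\ba)$ tends to its upper limit, which we may assume positive. We may also assume that the maximizing weightings share a diagram and a set of long loops, and that $t_e/L\to\theta_e$. Attach terms to the blocks as follows.
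\begin{itemize}
\item Tangent quadrilaterals at $v_i$ and $v_j$ that share $e$ get $\theta_e(\be_i+\be_j)$.
\item A free quadrilateral at $v_i$ and a tangent one at $v_j$ that share $e$ get $a_i(\be_i+\be_j)$ and $\frac12(\theta_e-a_i)(\be_j+\be_j)$.
\item For a triangle put $y_1=\frac12(\theta_2+\theta_3-\theta_1)\ge0$, and define $y_2,y_3$ similarly. If $y_1>0$ then $\theta_2,\theta_3>0$, so sides $2$ and $3$ are summits at some $v_i$ and $v_j$. Attach $y_1(\be_i+\be_j)$, and do likewise for $y_2,y_3$.
\end{itemize}
By (W2) these terms sum to $\ba$, so at least $m$ of them are nonzero. We claim that a block with $n$ tiles and $d$ nonzero terms has angle sum at most $3n\alpha-d(6\alpha-4\beta)+o(1)$. Summing over the blocks then gives $2\pi\le3(N-2m)\alpha+4m\beta+o(1)$, so the limit of $r$ is at most $\rho$.

Every quadrilateral contributes at most $2\gamma<3\alpha$, and one with $\theta_e>0$ contributes at most $2\beta+o(1)$. With Lemma \ref{compare}(b) this settles the case $d=0$. It also settles $d=1$ for two quadrilaterals. If two quadrilaterals have $d=2$, the free one contributes $o(1)$, and $2\beta\le8\beta-6\alpha$. For a triangle, $\ell_r(t)=t+O(1)$ shows that $A_i\to0$ when $y_i>0$. In that case Lemma \ref{linear}(b) gives
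\[ \sigma=2\psi_i+2A_i\le2\phi_r(t_i)+o(1). \]
If $d=1$, two sides have $\theta>0$ and $\sigma\le2\gamma+o(1)$, as required. If $d=2$, all three sides have $\theta>0$ and the block contributes at most $8\beta+o(1)$, as required. If $d=3$ then $\sigma\to0$, and $6\beta\le12\beta-6\alpha$. This proves the claim.

Now suppose $U$ and $V$ exist. Join a vertex of $U$ to a vertex of $V$ by an edge whose weight $y$ is the smaller of their entries. Subtract $y$ from both entries, and discard any vertex whose entry is now zero. Repeating this exhausts $U\cup V$. Treat the other vertices in the same way, joining any pairs, until at most one is left. Join that one to itself, with half its entry as weight. The resulting graph represents $\ba$. It consists of $K\ge1$ trees and at most one tree with a self-edge, so it has $m-K$ edges.

Draw the graph in the plane. Replace each edge $ij$ by faces $ppv_i$ and $ppv_j$ that share a loop, and glue the faces around each $v_i$ in their cyclic order, inserting two extra faces $ppv$ in each component. In a tree, insert one at each end of a chosen edge. In the other component choose the self-edge, and insert one on each side of it. Each tree becomes a disk bounded by two $pp$ edges. The other component becomes an annulus with one $pp$ edge on each boundary circle. In both cases all corners at $p$ lie on the boundary.

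Take a one-vertex triangulation of the closed surface of genus $g$, or of genus $g-1$ if there is an annulus. Insert each disk by slitting a loop. Attach the annulus as an orientable handle to two monogonal holes, each cut out of a slit. With $I=\{1,\dots,m\}$ this is a diagram for $\Sigma$. Give the loop that comes from a graph edge weight $Ly$, or $Ly-t_0$ for a chosen edge, and give all other loops weight $t_0$. For large $L$ this is an $r$-weighting for $L\ba$. It has $k\le2K+2\le4K$ extra faces, so its angle is at least
\[ 4(m-K)\beta+2k\gamma+3(N-2m+2K-k)\alpha\ \ge\ 3(4g-2)\alpha+4m\beta+2K(4\gamma-3\alpha-2\beta). \]
By (\ref{angles}) the right side exceeds $2\pi$ for some $r>\rho$ independent of $L$. Proposition \ref{lower} completes the proof.
\end{proof}

\begin{remark}
For $g\ge2$ and $m=3$, it follows that no equation $A(r)+\sum_iw(r,b_i)=2\pi$ whose left side decreases with $r$ can give $R(\bb)$ for all $\bb$. Take $r$ slightly larger than $\rho$, and $L$ large. The left side would exceed $2\pi$ at $\bb=L(1,1,7)$ and at $L(3,3,7)$, and be less than $2\pi$ at $L(1,3,7)$. But the third value is the average of the first two.
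\end{remark}

\section{The systole of loops}\label{loops}

For the systole of loops no leg is tight, and the base point may lie on the boundary. The results of Section \ref{tilings} now leave only two possible shapes. A \textit{one-holed monogon} is a crown with a single quadrilateral. If $m=1$ we read $b_{m-1}$ as $0$.

\begin{thm}\label{systole}
Suppose $b_1\le\dots\le b_m$ and $b_m>0$, and put $f(x)=3(N-m)\alpha(x/2)+2\sum_{i<m}\phi(b_i,x)$.
\begin{enumerate}[a)]
\item If $f(b_m)>\pi$, then $S(\bb)$ is the unique $x>b_m$ with
\[ f(x)+2\phi(b_m,x)=2\pi. \]
It is attained exactly when loops of length $x$ at $p$ divide $F$ into equilateral triangles and $m$ one-holed monogons.
\item If $f(b_m)\le\pi$, then $b_m>b_{m-1}$, and $S(\bb)$ is the unique $x$ with $\max\{b_{m-1},b_m/2\}<x\le b_m$ and
\[ f(x)-3\alpha(x/2)+\sigma(x,x,b_m)=\pi. \]
It is attained exactly when $p\in B_m$ and loops of length $x$ at $p$ divide $F$ into $m-1$ one-holed monogons, one triangle with sides $x$, $x$ and $B_m$, and equilateral triangles.
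\end{enumerate}
\end{thm}

\begin{proof}
Let $(F,p)$ attain $x=S(\bb)$, using Lemma \ref{attained}, and take an adapted tiling. It has one quadrilateral for each $i$, and $N-m\geq1$ triangles. Suppose an edge $e$ is longer than $x$ and is not a boundary component. By Lemma \ref{tile}(b), $\Theta$ is strictly convex in $u_e$, so arbitrarily small changes of $u_e$ increase it. This contradicts Lemma \ref{inflate}. Hence every edge not in $\partial F$ has length $x$.

If $p$ is in the interior, all quadrilaterals are non-degenerate. So $x>b_m$, and $\Theta=2\pi$ is the equation in (a). Since $f$ is decreasing and $2\phi(b_m,x)<\pi$, this forces $f(b_m)>\pi$.

If $p\in B_k$ then $x\le b_k$. The other quadrilaterals are non-degenerate, so $x>b_i$ for $i\ne k$. Thus $k=m$ and $b_m>b_{m-1}$. The edge $B_m$ is a side of a triangle, as $F$ is not an annulus. Its other two sides have length $x$, so $x>b_m/2$. The degenerate quadrilateral contributes $\pi$ to $\Theta$, which gives the equation in (b).

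The left sides of both equations decrease strictly with $x$. For $\sigma(x,x,b_m)$ this follows from Lemma \ref{tile}, because $\psi>0$ on the two equal sides. So the solutions are unique. Any decomposition as in (a) or (b) has $\psi>0$ on both sides of each edge not in $\partial F$. It is therefore Delaunay, and $\sys_p(F)=x$ by Lemma \ref{criterion}.

If $f(b_m)>\pi$, the equation in (a) has a solution $x>b_m$ by the intermediate value theorem. Gluing tiles along any diagram with $I=\emptyset$, such as one built in the proof of Theorem \ref{moderate}, realizes this value. So $S(\bb)>b_m$, no maximizer has $p\in\partial F$, and (a) follows. If $f(b_m)\le\pi$, no maximizer has $p$ in the interior, and (b) follows.
\end{proof}

\end{document}
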